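\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\let\pa=\partial
\let\f=\frac
\let\D=\Delta
\def\na{\nabla}
\def\la{\lambda}
\def\d{\delta}
\def\G{\Gamma}
\def\Om{\Omega}
\def\R{\mathbb R}
\def\dive{\mathop{\rm div}\nolimits}
\def\curl{\mathop{\rm curl}\nolimits}
\def\capa{\mathop{\rm cap}\nolimits}
\def\eqdefa{\buildrel\hbox{\footnotesize def}\over =}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Single exponential bound for axisymmetric NS equations]
{On the single exponential bound for 3-D axisymmetric Navier-Stokes equations with swirl of one sign}
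\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how critical norms control axisymmetric solutions of the three dimensional Navier-Stokes equations. If the initial swirl has one sign and $\|u\|_{L^\infty_t(L^3)}\le A$ with $A\ge2$, we prove that for every $\varepsilon>0$,
$$\|u(t)\|_{L^\infty}\le \exp\bigl(C_\varepsilon A^{12+\varepsilon}\bigr)\,t^{-\f12}.$$
The swirl may be arbitrarily large. For these solutions this removes one exponential from the bound of Palasek \cite{Pa} and two from that of Tao \cite{Tao}. It follows that if $T^*$ is a blow-up time, then $\sup_{s\le t}\|u(s)\|_{L^3}$ grows faster than $|\ln(T^*-t)|^{\gamma}$ for every $\gamma<\f1{12}$. It also follows that the supercritical bound $\sup_t\int|u|^3\ln^{-\sigma}(e+|u|)\,dx<\infty$ excludes blow-up when $\sigma<\f14$. The estimates extend to the Lorentz spaces $L^{3,q}$ with $q<\infty$, and the sign condition can be relaxed to a one-sided bound near the axis.
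\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with quantitative regularity estimates for axisymmetric solutions of the 3-D incompressible Navier-Stokes equations:
\begin{equation*}
(NS)\qquad \left\{\begin{array}{l}
\displaystyle \pa_t u+u\cdot\na u-\D u+\na P=0, \qquad (t,x)\in\R^+\times\R^3, \\
\displaystyle \dive u=0,\\
\displaystyle u|_{t=0}=u_0.
\end{array}\right.
\end{equation*}
The unknowns are the velocity $u$ and the pressure $P=(-\D)^{-1}\dive\dive(u\otimes u)$. The system is invariant under $u(t,x)\mapsto\la u(\la^2t,\la x)$, and a norm is called critical if this transformation preserves it. The Lorentz norms $L^{3,q}(\R^3)$ are critical.

Let $(r,\theta,z)$ be cylindrical coordinates. A solution is axisymmetric if
$$
u=u^r(t,r,z)e_r+u^\theta(t,r,z)e_\theta+u^z(t,r,z)e_z.
$$
The component $u^\theta$ is the swirl. The angular momentum $\G\eqdefa ru^\theta$ is dimensionless, and it solves
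\beq\label{S1eq1}
\pa_t\G+u\cdot\na\G-\D\G+\f2r\pa_r\G=0,\qquad \G|_{r=0}=0.
\eeq
By the maximum principle, $u^\theta_0\ge0$ implies $u^\theta\ge0$ at all later times.

Leray \cite{Le} showed that if a smooth solution breaks down at a finite time $T^*$, then
\beq\label{S1eq2}
\|u(t)\|_{L^\infty}\ge c\,(T^*-t)^{-\f12}.
\eeq
Escauriaza, Seregin and \v Sver\'ak \cite{ESS} proved by compactness and backward uniqueness that the $L^3$ norm cannot stay bounded either. Tao \cite{Tao} made this quantitative: the bound $\|u\|_{L^\infty_t(L^3)}\le A$ implies $\|u(t)\|_{L^\infty}\le\exp\exp\exp(A^C)\,t^{-\f12}$, which gives a triple logarithmic blow-up rate. Under the Type I assumption $\|u\|_{L^\infty_t(L^{3,\infty})}\le A$, Barker and Prange \cite{BP1} bounded $\|u(t)\|_{L^3}^3$ from below by $|\ln(T^*-t)|$ times a constant which is double exponentially small in $A$.

Axisymmetric solutions without swirl are globally smooth, by Ladyzhenskaya \cite{La} and Ukhovskii and Yudovich \cite{UY}. With swirl, Type I singularities were excluded in \cite{CSTY,KNSS}; see also \cite{LZ1}. The criteria of \cite{CTZ,Pan,Se} allow the critical quantities to grow like a power of a double logarithm. Chen, Fang and Zhang \cite{CFZ} obtained criteria in terms of the swirl alone. Their method led Lei and Zhang \cite{LZ2} and Wei \cite{Wei} to the conditions $|\G|\lesssim|\ln r|^{-2}$ and $|\G|\le|\ln r|^{-\f32}$ near the axis.

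We shall work in the following setting.

\begin{defi}\label{S1def1}
{\sl \begin{enumerate}
\item[(1)] Let $f^*$ be the decreasing rearrangement of $|f|$, and let $f^{**}(s)\eqdefa s^{-1}\int_0^sf^*(s')\,ds'$. For $p\in]1,\infty[$ and $q\in[1,\infty]$, we set
$$\|f\|_{L^{p,q}}\eqdefa\bigl\|s^{\f1p}f^{**}(s)\bigr\|_{L^q(\R^+;\f{ds}s)}.$$
Then $L^{p,p}=L^p$ with equivalent norms, and $L^{p,q}\hookrightarrow L^{p,\infty}$.
\item[(2)] A solution of $(NS)$ on $[0,T]$ is classical if it belongs to $C([0,T];H^m(\R^3))$ for every $m$.
\end{enumerate}}
\end{defi}

The best quantitative estimate that we know of in the axisymmetric class is the following. It is due to Palasek \cite{Pa} for the $L^3$ norm and to O\.za\'nski and Palasek \cite{OP} for the weak $L^3$ norm.

\begin{thm}[\cite{OP,Pa}]\label{thOP}
{\sl Let $u$ be an axisymmetric classical solution of $(NS)$ on $[0,T]$ such that
\beq\label{S1eq3}
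\sup_{0\le t\le T}\|u(t)\|_{L^{3,\infty}}\le A,
\eeq
with $A$ large enough. Then $\|u(t)\|_{L^\infty}\le\exp\exp(A^C)\,t^{-\f12}$ for all $t\in]0,T]$.}
\end{thm}

\begin{rmk}\label{S1rmk1}
A profile of size $|x|^{-1}$, cut off at height $N$, has $L^3$ norm of order $(\ln N)^{\f13}$ on the unit ball. Scaling thus suggests one exponential, and Theorem \ref{thOP} leaves two questions:
\begin{enumerate}
\item[(i)] Does a bound $A$ on the $L^3$ norm imply $\|u(t)\|_{L^\infty}\le\exp(A^C)\,t^{-\f12}$?
\item[(ii)] Must the $L^3$ norm blow up at least like a power of $|\ln(T^*-t)|$ along a sequence of times?
\end{enumerate}
\end{rmk}

We answer both questions affirmatively when the swirl has one sign. More generally, it is enough that the negative part of $\G$ be small near the axis. Our first result is the a priori estimate.

\begin{thm}\label{thm1}
{\sl For every $\d\in]0,1]$ there exists $A_\d\ge2$ with the following property. Let $u$ be an axisymmetric classical solution of $(NS)$ on $[0,T]$ which satisfies \eqref{S1eq3} with $A\ge A_\d$. Suppose that for some $\rho\in]0,\sqrt T]$,
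\beq\label{S1eq4}
\G\ge-A^{-3-\d}\quad\mbox{on}\ \ [T-\rho^2,T]\times\{r\le\rho\}.
\eeq
Then for every $q\in[1,\infty[$,
\beq\label{S1eq5}
\|u(T)\|_{L^\infty}\le\rho^{-1}A^{19}\exp\Bigl(\bigl(3A^{3+\d}\|u^\theta(T)\|_{L^{3,q}}\bigr)^q\Bigr).
\eeq
In particular, if $u^\theta_0\ge0$ and $\sup_{0\le t\le T}\|u(t)\|_{L^3}\le A$ with $A\ge2$, then for every $\varepsilon>0$,
\beq\label{S1eq6}
\|u(t)\|_{L^\infty}\le\exp\bigl(C_\varepsilon A^{12+\varepsilon}\bigr)\,t^{-\f12}\quad\mbox{for all}\ \ t\in]0,T].
\eeq}
\end{thm}

\begin{rmk}\label{S1rmk2}\begin{enumerate}
\item[(1)] The reflection $x_2\mapsto-x_2$ turns $u^\theta$ into $-u^\theta$, so nonpositive swirl is covered as well. No smallness of $\G$ is required, and the constants do not depend on $\|\G\|_{L^\infty}$.

\item[(2)] Every axisymmetric classical solution satisfies \eqref{S1eq4} for some $\rho$. Indeed, if $u^\theta\ge-K$ on $[0,T]\times\R^3$, one may take $\rho^{-1}=T^{-\f12}+KA^{3+\d}$. Hence with no sign condition at all, the $L^3$ bound $A$ gives
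$$\|u(T)\|_{L^\infty}\le\exp\bigl(C_\varepsilon A^{12+\varepsilon}\bigr)\bigl(T^{-\f12}+K\bigr).$$
\end{enumerate}
\end{rmk}

Our second result concerns question (ii).

\begin{thm}\label{thm2}
{\sl Let $u$ be an axisymmetric classical solution of $(NS)$ with maximal time of existence $T^*<\infty$. Suppose that for some $K,\beta>0$,
\beq\label{S1eq7}
\G(t,x)\ge-K|\ln r|^{-\beta}\quad\mbox{for}\ \ t<T^*\ \mbox{and}\ \ 0<r\le1/2.
\eeq
Then for $q\in[1,\infty[$ and $0<\gamma<\min\bigl\{\f1{4q},\f\beta3\bigr\}$,
\beq\label{S1eq8}
\lim_{t\to T^*}\f{\sup_{s\le t}\|u(s)\|_{L^{3,q}}}{|\ln(T^*-t)|^{\gamma}}=\infty.
\eeq
Moreover, for $0<\sigma<\min\bigl\{\f14,\beta\bigr\}$,
\beq\label{S1eq9}
\sup_{t<T^*}\int_{\R^3}\f{|u(t,x)|^3}{\ln^\sigma(e+|u(t,x)|)}\,dx=\infty.
\eeq}
\end{thm}

\begin{rmk}\label{S1rmk3}
\begin{enumerate}
\item[(1)] If $u_0^\theta\ge0$, then \eqref{S1eq7} holds for every $\beta$. In this case the $L^3$ norm satisfies \eqref{S1eq8} for every $\gamma<\f1{12}$, while Theorem \ref{thOP} yields only a power of $\ln|\ln(T^*-t)|$.

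\item[(2)] The quantity in \eqref{S1eq9} is supercritical by a power of a single logarithm. The idea of deducing supercritical criteria from quantitative critical bounds is due to Barker and Prange \cite{BP2}.

\item[(3)] We do not settle questions (i) and (ii) for a swirl which changes sign freely, nor for solutions without symmetry. We do not claim that the exponents $12$ and $\f14$ are optimal.
\end{enumerate}
\end{rmk}

Both theorems come from the next criterion. It asks for smallness at one time and one scale, and all of its constants are polynomial in $A$.

\begin{thm}\label{thm3}
{\sl For every $\d\in]0,1]$ there exists $A_\d\ge2$ with the following property. Let $u$ be an axisymmetric classical solution of $(NS)$ on $[0,T]$ which satisfies \eqref{S1eq3} with $A\ge A_\d$, and \eqref{S1eq4} for some $\rho\in]0,\sqrt T]$. Suppose that for some $R\in]0,\rho]$,
\beq\label{S1eq10}
R^{-2}\int_{B_R(a)}|u^\theta(T,x)|\,dx\le A^{-3-\d}\quad\mbox{for every point $a$ of the axis}.
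\eeq
Then $\|u(T)\|_{L^\infty}\le A^{19}R^{-1}$.}
\end{thm}

Let us describe the proof. As in Tao's argument \cite{Tao}, we show that each active scale leaves a trace at the final time, and we then count the scales. In \cite{BP1,Pa,Tao} the trace comes from Carleman inequalities and is at best exponentially small in $A$. In \cite{OP} a H\"older estimate for $\G$ is used instead, and its exponent is exponentially small.

Our trace is the angular momentum itself. Equation \eqref{S1eq1} conserves $\int\G\,dx$, and when $\G$ has one sign this mass cannot be lost by cancellation. During a time $\ell^2$, the drift carries it over a distance of order at most $A\ell$, so it is diluted by a factor of order at most $A^3$. In Section 2 we turn this into a Harnack inequality with constant $CA^3$, by means of Moser's iteration \cite{Mo} and Nash's inequality and moment method \cite{Na}. In Section 3 we prove that a swirl which is smaller than any fixed negative power of $A$ forces a polynomial bound on $u$. For this we localize the energy estimate of \cite{CFZ} for the pair $(\omega^r/r,\omega^\theta/r)$. The use of form bounds in that estimate comes from \cite{LZ2}, and a different localization under \eqref{S1eq3} appears in \cite{OP}. The only exponential arises in Section 4, where the scales are counted.

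We close the introduction by fixing our conventions.\\

\noindent{\bf Notations:}
\begin{itemize}
\item The letters $C$ and $c$ stand for positive absolute constants. Dependence on a parameter is shown by a subscript. We write $f_+\eqdefa\max\{f,0\}$ and $\|\cdot\|_p\eqdefa\|\cdot\|_{L^p(\R^3)}$.

\item A point of $\R^3$ is $x=(x',z)$ with $r=|x'|$, and the axis is $\{r=0\}$. The ball of center $a$ and radius $R$ is $B_R(a)$, and $B_R\eqdefa B_R(0)$.

\item We set $\D_5\eqdefa\D+\f2r\pa_r$. On functions of $(r,z)$ this is the Laplacian of $\R^5=\R^4\times\R$, where $r$ is the length of the first component.

\item With $\omega=\curl u$, we put
$$
b\eqdefa u^re_r+u^ze_z,\qquad F\eqdefa\f{u^r}r,\qquad\Om\eqdefa\f{\omega^\theta}r,\qquad J\eqdefa\f{\omega^r}r=-\f{\pa_zu^\theta}r.
$$
For a classical solution, $F$, $\Om$, $J$, $u^z$ and $u^\theta/r$ are smooth functions of $(t,r^2,z)$; see \cite{LW}. They are therefore smooth both on $\R^3$ and on $\R^5$.

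\item We use the standard properties of Lorentz spaces, for which we refer to \cite{Lem}. These are H\"older's inequality, the embedding $\dot H^1(\R^3)\hookrightarrow L^{6,2}$, the boundedness of the Riesz transforms, and the inequality $\|g\|_{L^{p,1}}\le C_{p_0,p_1,\vartheta}\|g\|_{p_0}^{1-\vartheta}\|g\|_{p_1}^\vartheta$, valid for $\f1p=\f{1-\vartheta}{p_0}+\f\vartheta{p_1}$ with $p_0\ne p_1$ and $0<\vartheta<1$. In particular, \eqref{S1eq3} implies, for all sets $E$ and functions $g$,
\beq\label{S1eq11}
\begin{split}
&\int_E|u|^2\,dx\le3A^2|E|^{\f13},\qquad\|P\|_{L^{\f32,\infty}}\le CA^2,\\
&\|ug\|_2\le CA\|\na g\|_2\andf\|ug\|_1\le CA\|g\|_1^{\f13}\|g\|_2^{\f23}.
\end{split}
\eeq
\end{itemize}

\section{The angular momentum: a Harnack inequality}

In this section we bound $\G$ on a whole space-time cylinder by its average at the final time. Only \eqref{S1eq1}, \eqref{S1eq3} and the condition $\dive u=0$ are used.

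\begin{prop}\label{S2prop1}
{\sl There exists an absolute constant $\kappa\ge4$ such that the following holds. Let $u$ be an axisymmetric classical solution of $(NS)$ on $[0,T]$ which satisfies \eqref{S1eq3} with $A\ge1$. Let $a$ be a point of the axis, let $0<2\ell^2\le T$, and put $R\eqdefa\kappa A\ell$. If $\eta\ge0$ and $\G\ge-\eta$ on $[T-2\ell^2,T]\times B_R(a)$, then
\beq\label{S2eq1}
\sup_{[T-\ell^2,T]\times B_{A\ell}(a)}|\G|\le CA^3\Bigl(\eta+R^{-2}\int_{B_R(a)}|u^\theta(T,x)|\,dx\Bigr).
\eeq}
\end{prop}

\begin{proof}
The statement is invariant under scaling and under translations in $t$ and $z$. We may thus assume that $\ell=1$ and $a=0$, and that the time interval is $[-2,0]$. We need two lemmas in this setting, which are proved at the end of the section.

\begin{lem}\label{S2lem1}
{\sl One has
\beq\label{S2eq2}
\sup_{[-1,0]\times B_A}\G_+\le C\int_{-2}^0\int_{B_{2A}}\G_+\,dx\,dt.
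\eeq}
\end{lem}

\begin{lem}[Persistence of angular momentum]\label{S2lem2}
{\sl Let $\kappa$ be a sufficiently large absolute constant, and let $\G\ge-\eta$ on $[-2,0]\times B_{\kappa A}$. Then for every $s\in[-2,0[$,
\beq\label{S2eq3}
\int_{B_{2A}}\G_+(s,x)\,dx\le2\int_{B_{\kappa A}}\bigl(\G(0,x)+\eta\bigr)\,dx.
\eeq}
\end{lem}

We insert \eqref{S2eq3} into \eqref{S2eq2}. Since $R=\kappa A$ and $\G\le R|u^\theta|$ on $B_R$, this gives
$$
\sup_{[-1,0]\times B_A}\G_+\le CR^3\Bigl(\eta+R^{-2}\int_{B_R}|u^\theta(0,x)|\,dx\Bigr).
$$
As $\G\ge-\eta$ on the same set, \eqref{S2eq1} follows.
\end{proof}

Lemma \ref{S2lem1} is Moser's local maximum estimate, which is well known for divergence free drifts of critical size (see \cite{NU}). What matters here is that its constant is independent of $A$ on cylinders of radius $A$ and height $1$.

\begin{proof}[Proof of Lemma \ref{S2lem1}]
Let $Q_s\eqdefa[-s,0]\times B_{sA}$. Fix $1\le s'<s\le2$ and put $h\eqdefa s-s'$. We take a smooth cut-off $\phi=\phi(t,|x|)$ with values in $[0,1]$, which equals $1$ on $Q_{s'}$ and vanishes near the parabolic boundary of $Q_s$. We can arrange that
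$$
|\pa_t\phi|+A|\na\phi|+|r^{-1}\pa_r\phi|\le Ch^{-1}.
$$
For the last term, note that $|r^{-1}\pa_r\phi|=|\na\phi|/|x|$, and that $\na\phi$ may be taken to vanish on $B_A$.

Let $p\ge1$ and $w\eqdefa\G_+^p$. We multiply \eqref{S1eq1} by $2p\,\G_+^{2p-1}\phi^2$ and integrate by parts. No boundary term appears on the axis, because $w$ vanishes there. Since $2(2p-1)/p\ge2$, we find
\begin{align*}
\f d{dt}\|w\phi\|_2^2+2\|\na(w\phi)\|_2^2\le{}&\int w^2\Bigl(\pa_t\phi^2+2|\na\phi|^2+\f2r\pa_r\phi^2\Bigr)dx\\
&+2\int w^2\phi\,u\cdot\na\phi\,dx.
\end{align*}
By \eqref{S1eq11}, the last term is at most
$$
CA\|\na(w\phi)\|_2\|w\na\phi\|_2\le\|\na(w\phi)\|_2^2+Ch^{-2}\|w\|_{L^2(B_{sA})}^2.
$$
We integrate in time and use the embedding $L^\infty_t(L^2)\cap L^2_t(\dot H^1)\hookrightarrow L^{\f{10}3}_{t,x}$ to get
$$
\|w\|_{L^{\f{10}3}(Q_{s'})}^2\le Ch^{-2}\|w\|_{L^2(Q_s)}^2,
$$
where $C$ depends neither on $p$ nor on $A$. Iterating this with $p=(5/3)^j$ over cylinders which decrease from $Q_s$ to $Q_{s'}$, we obtain
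$$
\sup_{Q_{s'}}\G_+\le Ch^{-\f52}\|\G_+\|_{L^2(Q_s)}.
$$
Now let $M_j$ be the supremum of $\G_+$ on $Q_{2-2^{-j}}$, and let $I\eqdefa\|\G_+\|_{L^1(Q_2)}$. The last inequality shows that $M_j\le C2^{\f{5j}2}I^{\f12}M_{j+1}^{\f12}$ for all $j\ge0$. The sequence $(M_j)$ is bounded, so a further iteration yields $M_0\le CI$. This is \eqref{S2eq2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{S2lem2}]
Let $R=\kappa A$. Take an axisymmetric function $w_s\in C_c^\infty(B_{2A}\cap\{r>0\})$ such that $0\le w_s\le\G_+(s)$, and put $m\eqdefa\int w_s\,dx$. The supremum of all such $m$ is the left-hand side of \eqref{S2eq3}, so it is enough to bound $m$.

We let $w_s$ evolve by \eqref{S1eq1} in $B_R$, with zero boundary values. To construct this solution, write the points of $\R^5$ as $(y,z)$ with $|y|=r$. Let $\mathcal B\subset\R^5$ be the ball of radius $R$ about the origin. The vector field $\widetilde b\eqdefa(Fy,u^z)$ is smooth on $\R^5$, and $\dive u=0$ gives $\dive_5\widetilde b=2F$. Let $f$ solve
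\beq\label{S2eq4}
\pa_tf+\dive_5(\widetilde bf)=\D_5f\quad\mbox{in}\ ]s,0]\times\mathcal B,\qquad f|_{\pa\mathcal B}=0,\qquad f(s)=r^{-2}w_s.
\eeq
Then $f$ is smooth up to the boundary and nonnegative. By uniqueness it depends only on $(t,r,z)$. A direct computation shows that $w\eqdefa r^2f$ solves \eqref{S1eq1} in $]s,0]\times B_R$.

The function $\G+\eta$ solves the same equation. It is at least $w$ at time $s$, on $\pa B_R$ and on the axis. The maximum principle in $B_R\cap\{r>0\}$ therefore gives
\beq\label{S2eq5}
w\le\G+\eta\quad\mbox{on}\ \ [s,0]\times B_R.
\eeq

We extend $w$ by zero outside $B_R$. For every function $\psi$ of $(r,z)$ we have
$$
\int_{\mathcal B}f\psi\,dy\,dz=\pi\int_{B_R}w\psi\,dx.
$$
The outer normal derivative of $f$ is nonpositive, so \eqref{S2eq4} shows that $\|w(t)\|_1\le m$. Next we multiply \eqref{S1eq1} for $w$ by $w$. Since $w$ vanishes on the axis and on $\pa B_R$, both first order terms drop out, and
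$$
\f d{dt}\|w\|_2^2+2\|\na w\|_2^2=0.
$$
Nash's inequality $\|w\|_2^{\f{10}3}\le C\|\na w\|_2^2\|w\|_1^{\f43}$ then gives $\|w(t)\|_2\le Cm(t-s)^{-\f34}$. In view of \eqref{S1eq11}, it follows that
\beq\label{S2eq6}
\|uw(t)\|_1\le CAm\,(t-s)^{-\f12}.
\eeq

Finally we test \eqref{S2eq4} with $\psi\eqdefa1-R^{-2}(r^2+z^2)$. Both $f$ and $\psi$ vanish on $\pa\mathcal B$. Moreover $|\na\psi|\le2R^{-1}$ and $\D_5\psi=-10R^{-2}$. Hence by \eqref{S2eq6},
$$
\f d{dt}\int w\psi\,dx=\int w\bigl(u\cdot\na\psi+\D_5\psi\bigr)\,dx\ge-\f{Cm}\kappa\,(t-s)^{-\f12}-\f{10m}{\kappa^2}.
$$
On the support of $w_s$ we have $\psi\ge1-4\kappa^{-2}$. Integration over $[s,0]$ thus leads to
$$
\int_{B_R}w(0,x)\,dx\ge\Bigl(1-\f C\kappa\Bigr)m\ge\f m2,
$$
once $\kappa$ is large enough. Together with \eqref{S2eq5} at $t=0$, this proves \eqref{S2eq3}.
\end{proof}

\section{The small swirl case: a polynomial bound}

We now show that the solution is bounded by a power of $A$ when $\G$ is slightly small near the axis. The sign of $\G$ plays no role in this section.

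\begin{prop}\label{S3prop1}
{\sl For every $\d\in]0,1]$ there exists $A_\d\ge2$ with the following property. Let $u$ be an axisymmetric classical solution of $(NS)$ on $[0,T]$ which satisfies \eqref{S1eq3} with $A\ge A_\d$. Suppose that for some $\ell\in]0,\sqrt T]$,
\beq\label{S3eq1}
|\G|\le A^{-\f\d2}\quad\mbox{on}\ \ [T-\ell^2,T]\times\{r\le\ell\}.
\eeq
Then $\|u(T)\|_\infty\le CA^{17}\ell^{-1}$.}
\end{prop}

After rescaling and translating, we assume throughout the section that $\ell=1$ and that the time interval in \eqref{S3eq1} is $[-1,0]$. The hypothesis enters mainly through the following form bound.

\begin{lem}\label{S3lem1}
{\sl For $t\in[-1,0]$ and every $g\in C_c^\infty(\R^3)$ supported in $\{r\le1\}$,
\beq\label{S3eq2}
\int|u^\theta|^2g^2\,dx\le\int\f{|u^\theta|}rg^2\,dx\le\mu\|\na g\|_2^2\with\mu\eqdefa C_\d A^{-\f\d4}.
\eeq}
\end{lem}

We first prove the proposition, and return to the lemma afterwards.

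\begin{proof}[Proof of Proposition \ref{S3prop1}]
There are four steps. In the first two, $a$ is an arbitrary point of the axis, and
$$G(t)\eqdefa\|\na u(t)\|_{L^2(B_1(a))}.$$

\noindent{\bf Step 1.} The local energy estimate.\\

Let $\phi(t,x)$ be a cut-off which equals $1$ on $[-3/4,0]\times B_1(a)$ and is supported in $]-1,0]\times B_2(a)$. Taking the inner product of $(NS)$ with $u\phi^2$ gives
\begin{align*}
\f12\f d{dt}\|u\phi\|_2^2+\|\na(u\phi)\|_2^2={}&\int|u|^2\bigl(\phi\pa_t\phi+|\na\phi|^2\bigr)dx\\
&+\int\bigl(|u|^2+2P\bigr)\phi\,u\cdot\na\phi\,dx.
\end{align*}
We have $\|u\phi\|_{L^{3,1}}\le C\|u\phi\|_2^{\f12}\|u\phi\|_6^{\f12}$. By \eqref{S1eq11}, the right-hand side is therefore at most
$$
CA^2+CA^{\f52}\|\na(u\phi)\|_2^{\f12}\le\f12\|\na(u\phi)\|_2^2+CA^4.
$$
Consequently,
\beq\label{S3eq3}
\int_{-3/4}^0G^2(t)\,dt\le CA^4.
\eeq

\noindent{\bf Step 2.} The local estimate of $\Om$ and $J$.\\

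The vorticity equation takes the form (see \cite{CFZ})
\beq\label{S3eq4}
\left\{\begin{array}{l}
\displaystyle\pa_t\Om+u\cdot\na\Om-\D_5\Om=-2\f{u^\theta}rJ,\\[2mm]
\displaystyle\pa_tJ+u\cdot\na J-\D_5J=(\omega^r\pa_r+\omega^z\pa_z)F=\dive\bigl(u^\theta e_\theta\times\na F\bigr).
\end{array}\right.
\eeq
Here we used $\curl(u^\theta e_\theta)=\omega^re_r+\omega^ze_z$. The radial component of the identity $\D b=-\curl(\omega^\theta e_\theta)$ reads
\beq\label{S3eq5}
\D_5F=\pa_z\Om.
\eeq
Let $\chi=\chi_1(t)\chi_2(|x-a|)$ be a smooth cut-off with values in $[0,1]$. We take it equal to $1$ on $[-1/2,0]\times B_{1/2}(a)$ and supported in $]-3/4,0]\times B_1(a)$. Its derivatives up to order two, and also $r^{-1}\pa_r\chi$, are bounded by an absolute constant. We define
\begin{align*}
&E\eqdefa\|\chi^2\Om\|_2^2+\|\chi^2J\|_2^2,\qquad H^2\eqdefa\|\chi\Om\|_2^2+\|\chi J\|_2^2,\\
&D^2\eqdefa\|\na(\chi^2\Om)\|_2^2+\|\na(\chi^2J)\|_2^2.
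\end{align*}

We begin with $H$. Let $g$ be $\Om$ or $J$, so that $|rg|\le C|\na u|$. An integration by parts in $r$ gives
$$
\|\chi g\|_2^2=-\f12\int r\pa_r(\chi^2g^2)\,dx=-\int rg\,\pa_r(\chi^2g)\,dx+\int rg\,\chi g\,\pa_r\chi\,dx.
$$
Thus $H^2\le CG(D+H)$, and so
\beq\label{S3eq6}
H^2\le C\bigl(GD+G^2\bigr).
\eeq

We next claim that
\beq\label{S3eq7}
X\eqdefa\|\na(\chi^2\na F)\|_2\le C(D+G).
\eeq
This is a local form of an estimate of Hou, Lei and Li \cite{HLL}. For an axisymmetric function $g\in C_c^\infty(\R^3)$ we have
$$
\int\f{\pa_rg}r\,\D g\,dx=\Bigl\|\f{\pa_rg}r\Bigr\|_2^2+\pi\int_\R|\pa_zg|^2\big|_{r=0}\,dz\ge0,
$$
whence $\|\na^2g\|_2=\|\D g\|_2\le\|\D_5g\|_2$. We apply this to $g=\chi^2F$. By \eqref{S3eq5} and the bound $|F|\le|\na u|$, we get
$$
X\le\|\chi^2\pa_z\Om\|_2+C\|\chi\na F\|_2+CG\le D+C\bigl(H+\|\chi\na F\|_2+G\bigr).
$$
On the other hand,
$$
\|\chi\na F\|_2^2=-\int F\dive(\chi^2\na F)\,dx\le CGX.
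$$
Now \eqref{S3eq7} follows from \eqref{S3eq6} and Young's inequality.

We turn to the energy estimate. Write $\phi=\chi^2$. If $g$ is smooth and axisymmetric and $\pa_tg+u\cdot\na g-\D_5g=S$, then
\begin{align*}
&\f12\f d{dt}\|\phi g\|_2^2+\|\na(\phi g)\|_2^2+2\pi\int_\R(\phi g)^2\big|_{r=0}\,dz\\
&\qquad=\int g^2\Bigl(\phi\pa_t\phi+|\na\phi|^2-\f2r\phi\pa_r\phi+\phi\,u\cdot\na\phi\Bigr)dx+\int Sg\phi^2\,dx.
\end{align*}
We use this for both equations of \eqref{S3eq4}. Since $|\na\phi|\le C\chi$, the first integral on the right is at most $CH^2+CADH$ by \eqref{S1eq11}. For the source of the first equation, Lemma \ref{S3lem1} gives
$$
2\int\f{|u^\theta|}r|\phi J||\phi\Om|\,dx\le\mu D^2.
$$
For the source of the second one, we integrate by parts and apply Lemma \ref{S3lem1} to the components of $\phi\na F$. With \eqref{S3eq6} and \eqref{S3eq7}, this yields
\begin{align*}
\Bigl|\int\bigl(u^\theta e_\theta\times\na F\bigr)\cdot\na(\phi^2J)\,dx\Bigr|
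&\le\|u^\theta\phi\na F\|_2\bigl(\|\na(\phi J)\|_2+\|J\na\phi\|_2\bigr)\\
&\le\mu^{\f12}X(D+CH)\le C\mu^{\f12}\bigl(D^2+G^2\bigr).
\end{align*}
We take $A_\d$ so large that $\mu+C\mu^{\f12}\le\f14$. Using \eqref{S3eq6} once more, we arrive at
$$
\f12E'+D^2\le\f12D^2+CA^2H^2+G^2\le D^2+CA^4G^2.
$$
As $E(-3/4)=0$, we conclude from \eqref{S3eq3} that
\beq\label{S3eq8}
\|\Om(t)\|_{L^2(B_{1/2}(a))}+\|J(t)\|_{L^2(B_{1/2}(a))}\le CA^4\quad\mbox{for}\ \ t\in[-1/2,0].
\eeq

\noindent{\bf Step 3.} The smallness of the scaled energy.\\

We claim that for all $t\in[-1/2,0]$ and $x_0=(x_0',z_0)\in\R^3$,
\beq\label{S3eq9}
\f1\varrho\int_{B_\varrho(x_0)}|u(t,x)|^2\,dx\le CA^{-1}\quad\mbox{if}\ \ 0<\varrho\le A^{-15}.
\eeq
Put $\la\eqdefa A^{-9}$, so that $\varrho\le\la\le\f18$.

Suppose first that $|x_0'|\ge\la$. Rotations about the axis produce $n\ge c\la/\varrho$ disjoint copies of $B_\varrho(x_0)$, and all of them carry the same energy. Applying \eqref{S1eq11} to their union, we get
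$$
\f1\varrho\int_{B_\varrho(x_0)}|u|^2\,dx\le CA^2n^{-\f23}\le CA^{-2}.
$$

Suppose now that $|x_0'|\le\la$, and let $a=(0,z_0)$. We have $\dive b=0$ and $\curl b=r\Om e_\theta$. The interior $H^1$ estimate for this system and \eqref{S3eq8} give
$$
\|b\|_{L^6(B_{1/4}(a))}\le C\bigl(\|\Om\|_{L^2(B_{1/2}(a))}+\|b\|_{L^2(B_{1/2}(a))}\bigr)\le CA^4.
$$
By H\"older's inequality, $\varrho^{-1}\int_{B_\varrho(x_0)}|b|^2\,dx\le C\varrho A^8$. For the swirl we use the tube
$$
\mathcal T\eqdefa\bigl\{|x'-x_0'|\le\varrho,\ |z-z_0|\le1/4\bigr\}\subset B_{1/2}(a)\cap\{r\le2\la\}.
$$
Recall that $\pa_zu^\theta=-rJ$. The one dimensional Sobolev inequality in $z$, together with \eqref{S1eq11} and \eqref{S3eq8}, shows that
$$
\f1\varrho\int_{B_\varrho(x_0)}|u^\theta|^2\,dx\le C\int_{\mathcal T}\bigl(|u^\theta|^2+r^2J^2\bigr)\,dx\le C\bigl(A^2\varrho^{\f23}+\la^2A^8\bigr).
$$
Each of these bounds is at most $CA^{-1}$, which proves \eqref{S3eq9}.\\

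\noindent{\bf Step 4.} The $L^\infty$ estimate.\\

For $-1\le t-s<t\le0$, Duhamel's formula reads
\beq\label{S3eq10}
u(t)=e^{s\D}u(t-s)-\int_0^s\mathcal K(\tau)*(u\otimes u)(t-\tau)\,d\tau,
\eeq
where $\mathcal K$, the gradient of the Oseen kernel, obeys $|\mathcal K(\tau,x)|\le C(\sqrt\tau+|x|)^{-4}$ (see \cite{Lem}).

Let $\tau_0\eqdefa A^{-32}$, $0<\tau\le\tau_0$ and $t'\in[-1/2,0]$. We split the convolution along the radii $\varrho_j=2^j\sqrt\tau$. For $\varrho_j\le A^{-15}$ we use \eqref{S3eq9}, and for the other radii we use \eqref{S1eq11}. This gives
\begin{align*}
\bigl|\mathcal K(\tau)*(u\otimes u)(t')\bigr|(x)&\le C\sum_{j\ge0}\varrho_j^{-4}\int_{B_{\varrho_j}(x)}|u(t')|^2\\
&\le C\bigl(A^{-1}\tau^{-\f32}+A^{47}\bigr)\le CA^{-1}\tau^{-\f32}.
\end{align*}
The same quantity is also at most $C\tau^{-\f12}\|u(t')\|_\infty^2$.

Let $N$ be the maximum of $(t+\tau_0)^{\f12}\|u(t)\|_\infty$ over $[-\tau_0,0]$, and let it be attained at $t_1$. We may assume that $N>0$. Put $s\eqdefa(t_1+\tau_0)/2$ and $U\eqdefa\|u(t_1)\|_\infty$. Then $\|u(t')\|_\infty\le\sqrt2\,U$ for $t'\in[t_1-s,t_1]$. The heat semigroup $e^{s\D}$ maps $L^{3,\infty}$ to $L^\infty$ with norm at most $Cs^{-\f12}$. So \eqref{S3eq10} leads to
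$$
U\le CAs^{-\f12}+C\int_0^\infty\min\bigl\{U^2\tau^{-\f12},A^{-1}\tau^{-\f32}\bigr\}\,d\tau\le CAs^{-\f12}+CA^{-\f12}U.
$$
If $A_\d$ is large, the last term can be absorbed, and we obtain $N=\sqrt{2s}\,U\le CA$. Hence $\|u(0)\|_\infty\le N\tau_0^{-\f12}\le CA^{17}$. Proposition \ref{S3prop1} is proved.
\end{proof}

It remains to establish the form bound.

\begin{proof}[Proof of Lemma \ref{S3lem1}]
The first inequality in \eqref{S3eq2} holds because $|\G|\le1$ for $r\le1$. For the second one we recall two classical facts. The capacity of a compact set $\Sigma\subset\R^3$ is
$$
\capa\Sigma\eqdefa\inf\bigl\{\|\na g\|_2^2:\ g\in C_c^\infty(\R^3),\ g\ge1\ \mbox{on}\ \Sigma\bigr\}.
$$
Maz'ya's criterion \cite{Ma} states that if $V\ge0$ and $\int_\Sigma V\,dx\le M\capa\Sigma$ for all compact $\Sigma$, then $\int Vg^2\,dx\le4M\|\na g\|_2^2$ for all $g\in C_c^\infty(\R^3)$. The cylindrical Hardy-Sobolev inequality \cite{BT,Ma} states that for $0\le\alpha<2$ and $g\in C_c^\infty(\R^3)$,
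$$
\int r^{-\alpha}|g|^{2(3-\alpha)}\,dx\le C_\alpha\|\na g\|_2^{2(3-\alpha)}.
$$
It implies that
\beq\label{S3eq11}
\int_\Sigma r^{-\alpha}\,dx\le C_\alpha(\capa\Sigma)^{3-\alpha}.
\eeq

Let $\varsigma\eqdefa\d/8$ and $p\eqdefa3/(3-\varsigma)$. Let $V$ equal $|u^\theta|/r$ for $r\le1$, and $0$ elsewhere. By \eqref{S3eq1},
$$
V\le A^{-\f\d2(1-\varsigma)}|u|^\varsigma r^{\varsigma-2}.
$$
Since $(2-\varsigma)p<2$, we can choose $1<p_0<p<p_1$ such that $\f2p=\f1{p_0}+\f1{p_1}$ and $(2-\varsigma)p_1<2$. By \eqref{S3eq11},
$$
\|1_\Sigma r^{\varsigma-2}\|_{L^{p,1}}\le C_\d\|1_\Sigma r^{\varsigma-2}\|_{p_0}^{\f12}\|1_\Sigma r^{\varsigma-2}\|_{p_1}^{\f12}\le C_\d(\capa\Sigma)^{\f3p-2+\varsigma}=C_\d\capa\Sigma.
$$
The norm of $|u|^\varsigma$ in $L^{\f3\varsigma,\infty}$ is at most $C_\d A^\varsigma$. H\"older's inequality therefore gives
$$
\int_\Sigma V\,dx\le C_\d A^{\varsigma-\f\d2(1-\varsigma)}\capa\Sigma\le C_\d A^{-\f\d4}\capa\Sigma.
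$$
Maz'ya's criterion now yields \eqref{S3eq2}.
\end{proof}

\section{Proofs of the main theorems}

We now combine Propositions \ref{S2prop1} and \ref{S3prop1}, and then count the scales.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\ell\eqdefa R/(\kappa A)$, so that $2\ell^2\le\rho^2\le T$. By \eqref{S1eq4}, Proposition \ref{S2prop1} applies with $\eta=A^{-3-\d}$ at every point $a$ of the axis. The balls $B_{A\ell}(a)$ cover $\{r\le\ell\}$. Hence \eqref{S1eq10} and \eqref{S2eq1} give
$$
|\G|\le CA^{-\d}\le A^{-\f\d2}\quad\mbox{on}\ \ [T-\ell^2,T]\times\{r\le\ell\},
$$
provided that $A_\d$ is large. Proposition \ref{S3prop1} then shows that
$$\|u(T)\|_\infty\le C\kappa A^{18}R^{-1}\le A^{19}R^{-1},$$
after a last increase of $A_\d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $f\eqdefa u^\theta(T)$ and $L\eqdefa\bigl(3A^{3+\d}\|f\|_{L^{3,q}}\bigr)^q$. By Theorem \ref{thm3}, it suffices to find $R\in[\rho e^{-L},\rho]$ for which \eqref{S1eq10} holds. If $f=0$, we take $R=\rho$. Suppose then that $f\ne0$.

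For $R>0$, let $m(R)$ be the supremum over $a$ of the left-hand side of \eqref{S1eq10}, and let $s=\f{4\pi}3R^3$. Then
$$
m(R)\le R^{-2}sf^{**}(s)\le3s^{\f13}f^{**}(s).
$$
Assume that $m(R)>A^{-3-\d}$ for all $R\in[\rho e^{-L},\rho]$. Since $\f{ds}s=3\f{dR}R$, we would have
$$
LA^{-(3+\d)q}\le\int_0^\infty m(R)^q\,\f{dR}R\le3^{q-1}\|f\|_{L^{3,q}}^q=\f13LA^{-(3+\d)q},
$$
which is impossible. This proves \eqref{S1eq5}.

If $u_0^\theta\ge0$, then $u^\theta/r$ is a bounded solution on $\R^5$ of the equation in \eqref{S2eq4}, whose coefficients are bounded. So it stays nonnegative, and \eqref{S1eq4} holds on each interval $[0,t]$ with $\rho=\sqrt t$. We apply \eqref{S1eq5} with $q=3$ and $\d=\min\{1,\varepsilon/3\}$, and with $A$ replaced by $A_\d+CA$. This gives \eqref{S1eq6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In this proof, $C'$ may depend on $u$, $K$, $\beta$, $q$, $\d$ and $\sigma$, but not on $t$. Fix $\d\in]0,1]$, and let $C_q\ge1$ be such that $\|\cdot\|_{L^{3,\infty}}\le C_q\|\cdot\|_{L^{3,q}}$. We set
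$$
A(t)\eqdefa A_\d+C_q\sup_{s\le t}\|u(s)\|_{L^{3,q}}\andf N(t)\eqdefa\sup_{s\le t}\|u(s)\|_\infty.
$$
By \eqref{S1eq7}, the condition \eqref{S1eq4} holds with $T=t$, $A=A(t)$ and
$$
\rho=\min\Bigl\{\sqrt t,\ \f12,\ \exp\Bigl(-\bigl(KA(t)^{3+\d}\bigr)^{\f1\beta}\Bigr)\Bigr\}.
$$
We apply \eqref{S1eq5} for $t\ge T^*/2$. Since $A(t)$ is nondecreasing and $N(T^*/2)$ is finite, we obtain, for all $t<T^*$,
\beq\label{S4eq1}
\ln\bigl(e+N(t)\bigr)\le C'A(t)^{\vartheta}\with\vartheta\eqdefa\max\Bigl\{(4+\d)q,\ \f{3+\d}\beta\Bigr\}.
\eeq
Leray's bound \eqref{S1eq2} now gives $|\ln(T^*-t)|\le C'A(t)^\vartheta$ for $t$ close to $T^*$. If $\d$ is small, then $\gamma\vartheta<1$, and \eqref{S1eq8} follows.

Finally, suppose that the supremum in \eqref{S1eq9} is finite. Then
$$\|u(s)\|_3^3\le C'\ln^\sigma(e+N(t))\quad\mbox{for}\ \ s\le t.$$
Inserting this into \eqref{S4eq1} with $q=3$, we find
$$
\ln\bigl(e+N(t)\bigr)\le C'\bigl(\ln(e+N(t))\bigr)^{\f{\sigma\vartheta}3}.
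$$
Since $\sigma<\min\{\f14,\beta\}$, we have $\sigma\vartheta<3$ when $\d$ is small. Hence $N(t)$ stays bounded as $t\to T^*$, which contradicts \eqref{S1eq2}. This proves \eqref{S1eq9}, and with it Theorem \ref{thm2}.
\end{proof}

\begin{thebibliography}{50}

\bibitem{BT} M. Badiale and G. Tarantello, A Sobolev-Hardy inequality with applications to a nonlinear elliptic equation arising in astrophysics, {\it Arch. Ration. Mech. Anal.}, {\bf 163} (2002), 259-293.

\bibitem{BP1} T. Barker and C. Prange, Quantitative regularity for the Navier-Stokes equations via spatial concentration, {\it Comm. Math. Phys.}, {\bf 385} (2021), 717-792.

\bibitem{BP2} T. Barker and C. Prange, Mild criticality breaking for the Navier-Stokes equations, {\it J. Math. Fluid Mech.}, {\bf 23} (2021), Paper No. 66.

\bibitem{CSTY} C.-C. Chen, R. M. Strain, T.-P. Tsai and H.-T. Yau, Lower bounds on the blow-up rate of the axisymmetric Navier-Stokes equations II, {\it Comm. Partial Differential Equations}, {\bf 34} (2009), 203-232.

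\bibitem{CFZ} H. Chen, D. Fang and T. Zhang, Regularity of 3D axisymmetric Navier-Stokes equations, {\it Discrete Contin. Dyn. Syst.}, {\bf 37} (2017), 1923-1939.

\bibitem{CTZ} H. Chen, T.-P. Tsai and T. Zhang, Remarks on local regularity of axisymmetric solutions to the 3D Navier-Stokes equations, {\it Comm. Partial Differential Equations}, {\bf 47} (2022), 1680-1699.

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, $L_{3,\infty}$-solutions of Navier-Stokes equations and backward uniqueness, {\it Russian Math. Surveys}, {\bf 58} (2003), 211-250.

\bibitem{HLL} T. Y. Hou, Z. Lei and C. Li, Global regularity of the 3D axi-symmetric Navier-Stokes equations with anisotropic data, {\it Comm. Partial Differential Equations}, {\bf 33} (2008), 1622-1637.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, Liouville theorems for the Navier-Stokes equations and applications, {\it Acta Math.}, {\bf 203} (2009), 83-105.

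\bibitem{La} O. A. Ladyzhenskaya, Unique global solvability of the three-dimensional Cauchy problem for the Navier-Stokes equations in the presence of axial symmetry, {\it Zap. Nau\v cn. Sem. LOMI}, {\bf 7} (1968), 155-177.

\bibitem{LZ1} Z. Lei and Q. S. Zhang, A Liouville theorem for the axially-symmetric Navier-Stokes equations, {\it J. Funct. Anal.}, {\bf 261} (2011), 2323-2345.

\bibitem{LZ2} Z. Lei and Q. S. Zhang, Criticality of the axially symmetric Navier-Stokes equations, {\it Pacific J. Math.}, {\bf 289} (2017), 169-187.

\bibitem{Lem} P.-G. Lemari\'e-Rieusset, {\it Recent developments in the Navier-Stokes problem}, Chapman \& Hall/CRC, Boca Raton, 2002.

\bibitem{Le} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, {\it Acta Math.}, {\bf 63} (1934), 193-248.

\bibitem{LW} J.-G. Liu and W.-C. Wang, Characterization and regularity for axisymmetric solenoidal vector fields with application to Navier-Stokes equation, {\it SIAM J. Math. Anal.}, {\bf 41} (2009), 1825-1850.

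\bibitem{Ma} V. Maz'ya, {\it Sobolev spaces with applications to elliptic partial differential equations}, 2nd edition, Grundlehren der mathematischen Wissenschaften, {\bf 342}, Springer, Heidelberg, 2011.

\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations, {\it Comm. Pure Appl. Math.}, {\bf 17} (1964), 101-134.

\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, {\it Amer. J. Math.}, {\bf 80} (1958), 931-954.

\bibitem{NU} A. I. Nazarov and N. N. Ural'tseva, The Harnack inequality and related properties for solutions of elliptic and parabolic equations with divergence-free lower-order coefficients, {\it St. Petersburg Math. J.}, {\bf 23} (2012), 93-115.

\bibitem{OP} W. S. O\.za\'nski and S. Palasek, Quantitative control of solutions to the axisymmetric Navier-Stokes equations in terms of the weak $L^3$ norm, {\it Ann. PDE}, {\bf 9} (2023), Paper No. 15.

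\bibitem{Pa} S. Palasek, Improved quantitative regularity for the Navier-Stokes equations in a scale of critical spaces, {\it Arch. Ration. Mech. Anal.}, {\bf 242} (2021), 1479-1531.

\bibitem{Pan} X. Pan, Regularity of solutions to axisymmetric Navier-Stokes equations with a slightly supercritical condition, {\it J. Differential Equations}, {\bf 260} (2016), 8485-8529.

\bibitem{Se} G. Seregin, A slightly supercritical condition of regularity of axisymmetric solutions to the Navier-Stokes equations, {\it J. Math. Fluid Mech.}, {\bf 24} (2022), Paper No. 18.

\bibitem{Tao} T. Tao, Quantitative bounds for critically bounded solutions to the Navier-Stokes equations, in {\it Nine mathematical challenges: an elucidation}, Proc. Sympos. Pure Math., {\bf 104}, Amer. Math. Soc., Providence, RI, 2021, 149-193.

\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, Axially symmetric flows of ideal and viscous fluids filling the whole space, {\it J. Appl. Math. Mech.}, {\bf 32} (1968), 52-61.

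\bibitem{Wei} D. Wei, Regularity criterion to the axially symmetric Navier-Stokes equations, {\it J. Math. Anal. Appl.}, {\bf 435} (2016), 402-413.

\end{thebibliography}
\end{document}
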